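\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\bz}{{\bf z}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bj}{{\bf j}}
\newcommand{\bw}{{\bf w}}
\newcommand{\br}{{\bf r}}
\newcommand{\bn}{{\bf n}}
\newcommand{\be}{{\bf e}}
\newcommand{\brho}{{\bm\rho}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Exact steady state and counter-rotation of two optically-trapped particles with an arbitrary interaction}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
We study two Brownian particles which move on a plane, live at temperatures $T_1$ and $T_2$, and are held by identical harmonic traps. For a harmonic coupling, Dotsenko et al. [SciPost Phys. Core {\bf 6}, 056 (2023)] found the steady state and showed that the curls of the two probability currents coincide. Here we solve the problem for an arbitrary smooth interaction that keeps the pair confined. The steady state is an explicit series in $(T_1-T_2)/(T_1+T_2)$, which converges for all positive temperatures, with an error bound independent of the interaction. We prove that in circular traps the harmonic potential is the only central potential for which the curls coincide. A different synchronisation holds for every interaction: the mean orbital angular momenta of the two particles are exactly opposite, and so are their mean flow-induced spins. Both can be non-zero in elliptical traps. We obtain exact formulas for these rotations and for the heat flux, and a sharp universal bound on the angular momenta.

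\medskip
\noindent Keywords: non-equilibrium steady states, anharmonic interactions, Brownian gyrator, counter-rotation

\tableofcontents

\section{Introduction}

A system whose parts are connected to thermostats at different temperatures settles into a state with persistent currents. Much of what is known exactly about such states comes from models with a few degrees of freedom and linear forces. Examples are the Brownian gyrator \cite{Exartier,Filliger,Dotsenko13} and the molecular ``spinning tops'' \cite{Tops}. Their steady states are Gaussian, so that the calculation reduces to matrix algebra.

Such systems have been built in the laboratory, using electric circuits \cite{Ciliberto} and trapped colloids \cite{Argun}. In the experiments of B\'erut et al. \cite{Berut14,Berut16}, two beads are held in separate tweezers, and a random displacement of one tweezer raises the effective temperature of its bead.

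Motivated by this set-up, Dotsenko, Imparato, Viot and Oshanin \cite{DIVO} solved a planar model in which the two particles are joined by a harmonic spring. They found that the curls of the two probability currents are equal at every point, and interpreted this as a synchronised spinning. They also calculated the circulation of the currents in the planes formed by like coordinates of the two particles. Recent extensions include dimers with a non-reciprocal coupling \cite{Pramanik} and with an odd mobility \cite{Abdoli}. In the latter model, which is again linear, the two particles circulate in opposite directions, and the effect disappears for an ordinary mobility. Majumdar et al. \cite{Majumdar} have meanwhile stressed that the curl of a current should not be read as a spinning rate, because the current contains the density as a factor.

Less is known for non-linear forces. For an \emph{untrapped} pair with a general interaction, the separation has a Boltzmann distribution at an intermediate temperature, and the heat flux is known exactly \cite{Liu,Grosberg}. Traps add a second stationary variable, the centre of mass, and the mean currents are determined by its correlations with the separation. Gyrators with non-harmonic potentials have been examined numerically \cite{Chang}, but we know of no solution for the joint distribution of a trapped anharmonic pair. It has therefore remained unclear whether the synchronisation found in \cite{DIVO} is a general property.

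In the present paper we answer this question by solving the model for an arbitrary interaction, arbitrary temperatures, and circular or elliptical traps. The solution expresses the non-equilibrium state through the \emph{equilibrium} dynamics of the separation. It shows that the equality of the curls singles out the harmonic interaction. What holds in general is that the two particles have the same mean velocity at any given separation. As a result they rotate in opposite directions at equal mean rates, and no odd mobility is needed for these rates to be non-zero.

Section \ref{sec:model} defines the model, and Section \ref{sec:steady} gives the steady state and the proof of convergence. Section \ref{sec:spin} deals with the curls and with the spinning of the particles. Orbital rotation, circulation of the currents and the heat flux are calculated in Section \ref{sec:rot}, and Section \ref{sec:concl} concludes. Two appendices treat the curls in a general geometry and the limit of weak noise.

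\section{The model}\label{sec:model}

Two identical traps are centred at $-\br$ and $\br$. Let $\bz_1$ and $\bz_2$ be the displacements of the particles from these centres, so that their separation is $\brho=\bz_1-\bz_2-2\br$. The potential energy is
\begin{equation}
H=\tfrac12\,\bz_1\cdot K\bz_1+\tfrac12\,\bz_2\cdot K\bz_2+U(\brho),\qquad K={\rm diag}(\gamma_x,\gamma_y)>0 .
\end{equation}
The coordinate axes are the principal axes of the traps, and $\br$ may point in any direction. We call the traps circular if $\gamma_x=\gamma_y=\gamma$, and the interaction central if it depends only on $\rho=|\brho|$. The model of \cite{DIVO} has circular traps and $U=u\rho^2/2$.

With unit mobility and $k_B=1$, the equations of motion are
\begin{equation}
\dot\bz_i=-\nabla_iH+{\bm\xi}_i,\qquad
\av{\xi_i^\alpha(t)\,\xi_j^\beta(t')}=2T_i\,\delta_{ij}\,\delta_{\alpha\beta}\,\delta(t-t'),
\end{equation}
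where the noises are Gaussian with zero mean and $\alpha,\beta\in\{x,y\}$. We set
\begin{equation}
T=\frac{T_1+T_2}{2},\qquad \Delta T=T_1-T_2,\qquad \eps=\frac{T_1-T_2}{T_1+T_2}.
\end{equation}
The interval $|\eps|<1$ covers all pairs of positive temperatures.

In the variables $\bs=(\bz_1+\bz_2)/\sqrt2$ and $\bq=(\bz_1-\bz_2)/\sqrt2$ the energy separates,
\begin{equation}
H=\tfrac12\,\bs\cdot K\bs+V(\bq),\qquad V(\bq)=\tfrac12\,\bq\cdot K\bq+U(\sqrt2\,\bq-2\br),
\end{equation}
and the dynamics becomes
\begin{equation}\label{sq}
\dot\bs=-K\bs+{\bm\xi}_s,\qquad \dot\bq=-\nabla V+{\bm\xi}_q .
\end{equation}
Each of the noises ${\bm\xi}_{s,q}=({\bm\xi}_1\pm{\bm\xi}_2)/\sqrt2$ has temperature $T$, and their correlation coefficient is $\eps$. This change of variables is familiar from the linear gyrator (see, e.g., \cite{Majumdar}).

We assume that $U$ is smooth, that each of its derivatives grows at most polynomially, and that $\bq\cdot\nabla V\ge c|\bq|^2-C$ for some $c,C>0$. For the spring of \cite{DIVO} this is the stability condition $u>-\gamma/2$. The potential need not be weak, convex or central. Since $|\bs|^2+|\bq|^2$ is a Lyapunov function and the noise is non-degenerate, the process is ergodic and has a unique stationary density $P$, which is smooth and positive \cite{Khasminskii}. Angular brackets will denote averages in this state.

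\section{Solution in the steady state}\label{sec:steady}

Each equation in \eqref{sq}, taken alone, describes an equilibrium process. The two marginals of $P$ are therefore
\begin{equation}
p(\bq)\propto e^{-V(\bq)/T},\qquad g(\bs)\propto e^{-\bs\cdot K\bs/2T},
\end{equation}
and all moments of $P$ are finite. Our task is to find the joint distribution.

Let $(\phi,\psi)=\int d\bq\,p\,\phi\psi$, with the norm $\|\cdot\|$, and define
\begin{equation}
A=-T\nabla_q^2+\nabla V\cdot\nabla_q=T\sum_\alpha\partial_\alpha^\dagger\partial_\alpha,\qquad
\partial_\alpha^\dagger=-\partial_\alpha+\frac{\partial_\alpha V}{T},
\end{equation}
where $\partial_\alpha=\partial/\partial q_\alpha$. The operator $A$ is non-negative, and it is essentially self-adjoint on smooth functions of compact support (\cite{BGL}, Sec.~3.2). Its resolvent has a simple meaning. For $\omega>0$, the function $(A+\omega)^{-1}\phi$ is the Laplace transform in time of the mean of $\phi(\bq(t))$, for the equilibrium process started at $\bq$. We will often use
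\begin{equation}\label{Aq}
Aq_\alpha=\partial_\alpha V,\qquad (q_\alpha,Aq_\beta)=T\delta_{\alpha\beta}.
\end{equation}
With $A_s=-T\nabla_s^2+K\bs\cdot\nabla_s$, the generator of the full dynamics is
\begin{equation}
{\cal L}=-A-A_s+2\eps T\,\nabla_s\cdot\nabla_q .
\end{equation}

For $\bn=(n_x,n_y)$ and $|\bn|=n_x+n_y$, introduce the Hermite polynomials
\[
h_\bn(\bs)=\prod_\alpha\frac{{\rm He}_{n_\alpha}\big(s_\alpha\sqrt{\gamma_\alpha/T}\big)}{\sqrt{n_\alpha!}},
\]
which are orthonormal with the weight $g$. They obey
\begin{equation}
A_sh_\bn=\omega_\bn h_\bn,\qquad \omega_\bn=n_x\gamma_x+n_y\gamma_y,\qquad
\frac{\partial h_\bn}{\partial s_\alpha}=\sqrt{\frac{n_\alpha\gamma_\alpha}{T}}\;h_{\bn-\be_\alpha},
\end{equation}
with $\be_\alpha$ the unit vectors. Let $c_\bn(\bq)=\av{h_\bn(\bs)\,|\,\bq}$ be their conditional averages. Then $c_{\bf 0}=1$, and Jensen's inequality gives $\|c_\bn\|\le1$. For any smooth $\phi(\bq)$ of compact support, the stationarity condition $\av{{\cal L}(\phi h_\bn)}=0$ reads
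\begin{equation}\label{weak}
\big(c_\bn,(A+\omega_\bn)\phi\big)=2\eps\sum_\alpha\sqrt{Tn_\alpha\gamma_\alpha}\;\big(c_{\bn-\be_\alpha},\partial_\alpha\phi\big).
\end{equation}
Expansions of this kind go back to Brinkman's treatment of the Kramers equation \cite{Risken}, where each level is coupled to both of its neighbours. Here each level is coupled only to the one below, so no closure is needed.

For $\bn\neq{\bf 0}$, the right-hand side of \eqref{weak} is a bounded functional of $\phi$ in the norm $(\omega_\bn\|\phi\|^2+T\|\nabla\phi\|^2)^{1/2}$. By the Riesz theorem, Eq.~\eqref{weak} has a solution in the completion of the test functions in this norm. That solution is $c_\bn$, because essential self-adjointness makes the functions $(A+\omega_\bn)\phi$ dense. Hence
\begin{equation}\label{rec}
c_\bn=2\eps\,(A+\omega_\bn)^{-1}\sum_\alpha\sqrt{Tn_\alpha\gamma_\alpha}\;\partial_\alpha^\dagger c_{\bn-\be_\alpha},\qquad c_{\bf 0}=1 .
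\end{equation}
In particular, $c_\bn$ equals $\eps^{|\bn|}$ times a function that depends on the temperatures only through $T$.

To estimate the coefficients, we take $\phi=c_\bn$ in \eqref{weak}, with the left-hand side understood as a quadratic form:
\begin{align}
\omega_\bn\|c_\bn\|^2+T\|\nabla c_\bn\|^2
&=2\eps\sum_\alpha\sqrt{Tn_\alpha\gamma_\alpha}\;(c_{\bn-\be_\alpha},\partial_\alpha c_\bn)\nonumber\\
&\le T\|\nabla c_\bn\|^2+\eps^2\sum_\alpha n_\alpha\gamma_\alpha\|c_{\bn-\be_\alpha}\|^2 .
\end{align}
The gradient terms cancel, and the weights $n_\alpha\gamma_\alpha$ add up to $\omega_\bn$. Induction on $|\bn|$ then gives
\begin{equation}\label{cn}
\|c_\bn\|\le|\eps|^{|\bn|}.
\end{equation}
The potential has dropped out of this estimate, which is a counterpart of Gebelein's inequality for correlated Gaussian variables \cite{Gebelein}.

By \eqref{cn}, the sum $\sum_\bn c_\bn h_\bn$ converges in mean square with the weight $pg$. Let $\tilde P$ be its product with $pg$. For a test function $\phi$, the function $\int d\bq\,\phi\,(P-\tilde P)$ of $\bs$ is orthogonal to every polynomial. It is also integrable against $e^{\lambda|\bs|}$ for every $\lambda$. For $P$ this follows from its Gaussian marginal, and for $\tilde P$ from the Cauchy--Schwarz inequality. Its Fourier transform is thus an entire function with a vanishing Taylor series, so that $P=\tilde P$. We have shown that, \emph{for every admissible interaction and all $T_1,T_2>0$,}
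\begin{equation}\label{P}
P(\bs,\bq)=p(\bq)\,g(\bs)\sum_\bn c_\bn(\bq)\,h_\bn(\bs),
\end{equation}
\emph{with the coefficients given by \eqref{rec}.}

Let $P_N$ be the sum restricted to $|\bn|\le N$. There are $k+1$ indices with $|\bn|=k$, so \eqref{cn} and the Cauchy--Schwarz inequality give
\begin{equation}\label{err}
\int d\bs\,d\bq\,\frac{P^2}{p\,g}\le\frac1{(1-\eps^2)^2},\qquad
\int d\bs\,d\bq\,|P-P_N|\le\frac{\sqrt{N+2}\;|\eps|^{N+1}}{1-\eps^2}.
\end{equation}
For $U=0$, Eq.~\eqref{rec} gives $c_\bn=\eps^{|\bn|}h_\bn(\bq)$, and \eqref{P} becomes Mehler's formula. Both \eqref{cn} and the first bound in \eqref{err} are then equalities, so they cannot be improved. The same derivation applies in $d$ dimensions, with $(1-\eps^2)^{-d}$ in the first bound.

Any average of degree at most $N$ in $\bs$ is given exactly by $P_N$. The first level, which determines all the mean rates below, is
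\begin{equation}\label{m}
m_\alpha(\bq)\equiv\av{s_\alpha|\bq}=2\eps\,(A+\gamma_\alpha)^{-1}\partial_\alpha V .
\end{equation}

\section{Synchronisation and spinning of particles}\label{sec:spin}

The probability currents are $\bj_i=-P\nabla_iH-T_i\nabla_iP$; the opposite overall sign is used in \cite{DIVO}. With ${\bf a}\times{\bf b}=a_xb_y-a_yb_x$, their curls are $S_i=\nabla_i\times\bj_i=\nabla_iH\times\nabla_iP$, and hence
\begin{equation}\label{S}
S_1-S_2=K\bs\times\nabla_qP+\nabla V\times\nabla_sP .
\end{equation}
We first show that \emph{for circular traps, a central interaction and any $T_1\ne T_2$, the identity $S_1\equiv S_2$ holds if and only if $U=u\rho^2/2+{\rm const}$.} Sufficiency is the result of \cite{DIVO}. It is recovered in Appendix \ref{app:gen}, which also treats general traps and interactions.

To prove necessity, consider the first two levels of the hierarchy in the form
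\[
f_\alpha=\int d\bs\,s_\alpha P,\qquad B_{\alpha\beta}=\int d\bs\,\Big(s_\alpha s_\beta-\frac T\gamma\,\delta_{\alpha\beta}\Big)P .
\]
With ${\cal F}\phi=T\nabla^2\phi+\nabla\cdot(\phi\nabla V)$, Eq.~\eqref{weak} gives
\begin{equation}\label{fB}
({\cal F}-\gamma)f_\alpha=2\eps T\,\partial_\alpha p,\qquad
({\cal F}-2\gamma)B_{\alpha\beta}=2\eps T\,(\partial_\alpha f_\beta+\partial_\beta f_\alpha).
\end{equation}
These equations are elliptic, so ${\bf f}$ and $B$ are smooth.

Suppose that \eqref{S} vanishes. Integrating it over $\bs$ gives $\nabla\times{\bf f}=0$. If we first multiply it by $s_\beta$, the terms without $B$ cancel because $T\nabla p+p\nabla V=0$, and we find that both columns of $B$ are curl-free. Let $\bw$ be either ${\bf f}$ or a column of $B$. The right-hand sides of \eqref{fB} are then curl-free as well, so that
\begin{equation}\label{curl}
0=\nabla\times({\cal F}\bw)=\sum_\alpha\partial_\alpha\big(w_y\,\partial_\alpha\partial_xV-w_x\,\partial_\alpha\partial_yV\big).
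\end{equation}

Take polar coordinates $(R,\theta)$ about the point $\bq=\sqrt2\,\br$, where $\brho=0$. Up to an affine function, $V$ equals $W(R)=\gamma R^2/2+U(\sqrt2R)$. Its Hessian is thus ${\rm diag}(W'',W'/R)$ in the polar frame, and \eqref{curl} becomes $\partial_R(RW''w_\theta)=(W'/R)\,\partial_\theta w_R$. Using the curl-free condition $\partial_\theta w_R=\partial_R(Rw_\theta)$, we obtain
\begin{equation}
\partial_R\big[(RW''-W')\,R\,w_\theta\big]=0 .
\end{equation}
The bracket vanishes at $R=0$, and therefore everywhere.

If $U$ is not harmonic, then $RW''-W'\neq0$ on some annulus. On this annulus $w_\theta=0$, and consequently $w_R$ does not depend on $\theta$. The symmetric matrix $B$ has radial columns, so $B=B_0\,\be_R\be_R^{\sf T}$. The radial components of the columns are $B_0\cos\theta$ and $B_0\sin\theta$, and these are independent of $\theta$ only if $B_0=0$. Since $\eps\ne0$, the second equation in \eqref{fB}, together with $\nabla\times{\bf f}=0$, now makes ${\bf f}$ a constant vector. Being radial, it is zero. The first equation in \eqref{fB} then makes $V$ constant on the annulus, so that $W''=W'=0$ there. This contradiction completes the proof.

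Any anharmonicity thus destroys the equality of the curls. There is, however, a relation between the currents which holds for every interaction. We have
\begin{equation}
\frac{\bj_1+\bj_2}{\sqrt2}=-PK\bs-T\nabla_sP-\eps T\nabla_qP,\qquad
\frac{\bj_1-\bj_2}{\sqrt2}=-P\nabla V-T\nabla_qP-\eps T\nabla_sP .
\end{equation}
The second combination integrates to zero over $\bs$, and the first integrates to zero over $\bq$. Integrating the first over $\bs$ and using \eqref{m}, we find
\begin{equation}\label{v}
\int d\bs\,\bj_1=\int d\bs\,\bj_2=\frac{p\,\bar{\bf v}}{\sqrt2},\qquad
\bar v_\alpha(\bq)=\eps\,\frac{A-\gamma_\alpha}{A+\gamma_\alpha}\,\partial_\alpha V .
\end{equation}
\emph{At any given separation the two particles have the same mean velocity, and at fixed $T$ this velocity is exactly linear in $\Delta T$.} Since $\nabla_{1,2}=(\nabla_s\pm\nabla_q)/\sqrt2$, it follows that the curls are \emph{opposite} on average:
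\begin{equation}
\int d\bs\,S_1=-\int d\bs\,S_2=\tfrac12\,\nabla\times(p\,\bar{\bf v}).
\end{equation}
In the model of \cite{DIVO} both integrals vanish.

We turn to the actual spinning. It cannot be inferred from $S_i$ (cf.~\cite{Majumdar}), since the velocity field $\bj_i/P=-\nabla_i(H+T_i\ln P)$ is curl-free in $\bz_i$. A torque-free sphere of radius $a$ does, however, rotate at half the vorticity of the flow created by its partner \cite{Kim}. To leading order in $a/\rho$, the spin rates are
\begin{equation}\label{spin}
\Omega_1=b(\rho)\,\dot\bz_2\times\brho,\qquad \Omega_2=-b(\rho)\,\dot\bz_1\times\brho,\qquad b(\rho)\simeq\frac{3a}{4\rho^3}.
\end{equation}
We adopt \eqref{spin} as the definition of the spins and neglect the feedback of the flow on the positions. We take $b=\frac34a(\rho^2+a^2)^{-3/2}$, although only its regularity and monotonicity matter.

Products with velocities are understood in the Stratonovich sense, so that $\av{\bw\cdot\dot\bz_i}=\int d\bs\,d\bq\,\bw\cdot\bj_i$. With $\bw=b(\rho)(\rho_y,-\rho_x)$, Eq.~\eqref{v} gives, for every interaction,
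\begin{equation}\label{Om}
\av{\Omega_1}=-\av{\Omega_2}=\frac1{\sqrt2}\sum_\alpha(w_\alpha,\bar v_\alpha).
\end{equation}
The spheres turn like two meshed gears. If $U$ is central and $\br$ lies along a principal axis of the traps, mirror symmetry makes \eqref{Om} vanish. This is the case in the geometry of \cite{DIVO}.

Tilted elliptical traps break this symmetry, and already the spring $U=u\rho^2/2$ then produces spinning. For this spring, $\partial_\alpha V$ is an eigenfunction of $A$ with eigenvalue $\gamma_\alpha+2u$, so that $\bar v_\alpha=\eps u\,\partial_\alpha V/(\gamma_\alpha+u)$. An integration by parts in \eqref{Om} yields
\begin{equation}
\av{\Omega_1}=\frac{u\,\Delta T\,(\gamma_y-\gamma_x)}{2(\gamma_x+u)(\gamma_y+u)}\av{\frac{b'(\rho)}{\rho}\,\rho_x\rho_y}.
\end{equation}
Here $\rho_x$ and $\rho_y$ are independent Gaussian variables with means $-2\gamma_\alpha r_\alpha/(\gamma_\alpha+2u)$. Folding the average onto the first quadrant produces a factor $\sinh({\rm const}\cdot r_x\rho_x)\sinh({\rm const}\cdot r_y\rho_y)$, and $b'<0$. Hence the mean spins are non-zero if and only if $u\,\Delta T\,(\gamma_x-\gamma_y)\,r_xr_y\neq0$.

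\section{Correlated rotation of particles and currents}\label{sec:rot}

The remaining observables are determined by the equilibrium susceptibility of the coordinate $\bq$,
\begin{equation}\label{chi}
\chi_{\alpha\beta}(\omega)=\frac1T\Big(q_\alpha,\frac{A}{A+\omega}\,q_\beta\Big).
\end{equation}
This symmetric matrix is the Laplace transform of the linear response function, and it can be measured with both particles at the temperature $T$. Equations \eqref{Aq} and \eqref{v} give
\begin{equation}\label{qv}
\av{q_\alpha\dot s_\beta}=(q_\alpha,\bar v_\beta)=\frac{\Delta T}{2}\big[\delta_{\alpha\beta}-2\gamma_\beta\,\chi_{\alpha\beta}(\gamma_\beta)\big].
\end{equation}

The susceptibility can be bracketed by static averages, using a standard variational argument. Let $\Sigma$ be the covariance matrix of $\bq$, and let $k_{\alpha\beta}=\av{\partial_\alpha\partial_\beta V}=(Aq_\alpha,Aq_\beta)/T$. For $\phi=\be\cdot(\bq-\av\bq)$ and $\psi=\be'\cdot(\bq-\av\bq)$, the Cauchy--Schwarz inequality gives
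\begin{equation}\label{CS}
(\phi,A\psi)^2\le\Big(\phi,\frac A{A+\omega}\phi\Big)\big(\psi,A(A+\omega)\psi\big),\qquad
(\phi,\psi)^2\le\Big(\phi,\frac1{A+\omega}\phi\Big)\big(\psi,(A+\omega)\psi\big).
\end{equation}
We choose $\be'=(k+\omega)^{-1}\be$ in the first inequality. In the second we choose $\be'=(T+\omega\Sigma)^{-1}\Sigma\be$ and use $A/(A+\omega)=1-\omega/(A+\omega)$. The result is the matrix inequality
\begin{equation}\label{sand}
(\omega+k)^{-1}\le\chi(\omega)\le(\omega+T\Sigma^{-1})^{-1}.
\end{equation}
We now calculate a) the orbital angular momenta of the particles, b) the circulation of the currents, and c) the heat flux.

\medskip
a) The mean orbital angular momenta $\ell_i=\av{\bz_i\times\dot\bz_i}$ are
\[
\ell_{1,2}=\tfrac12\av{(\bs\pm\bq)\times(\dot\bs\pm\dot\bq)}.
\]
The averages of $\bs\times\dot\bs$ and $\bq\times\dot\bq$ vanish, since each variable alone is in equilibrium. Moreover, $\bs\times\dot\bq$ and $\bq\times\dot\bs$ differ by a total time derivative. Hence $\ell_{1,2}=\pm\av{\bq\times\dot\bs}$, and \eqref{qv} gives
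\begin{equation}\label{ell}
\ell_1=-\ell_2=\Delta T\,\big[\gamma_x\chi_{xy}(\gamma_x)-\gamma_y\chi_{xy}(\gamma_y)\big].
\end{equation}
The hot and the cold particle thus have exactly opposite angular momenta, however different their temperatures are. In circular traps both vanish for every interaction, even a chiral one. They also vanish for the spring $U=u\rho^2/2$ in any traps, since $\chi$ is then diagonal. For central forces, orbital rotation is therefore a purely anharmonic effect. Appendix \ref{app:weak} shows that a quartic term does produce it.

The rotation obeys a universal bound. Equation \eqref{ell} can be written as $\ell_1=\Delta T(\gamma_x-\gamma_y)G_{xy}$, where
\[
G_{\alpha\beta}=\frac1T\big(q_\alpha,A\,Y(A)\,q_\beta\big),\qquad Y(\lambda)=\frac{\lambda}{(\lambda+\gamma_x)(\lambda+\gamma_y)} .
\]
For $\lambda\ge0$ we have $0\le Y\le Y_{\max}=(\sqrt{\gamma_x}+\sqrt{\gamma_y})^{-2}$, with the maximum at $\lambda=\sqrt{\gamma_x\gamma_y}$. By \eqref{Aq}, the eigenvalues of the symmetric matrix $G$ lie in $[0,Y_{\max}]$, so that $|G_{xy}|\le Y_{\max}/2$. Consequently, for every interaction and every distance between the traps,
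\begin{equation}\label{bound}
|\ell_i|\le\frac{|T_1-T_2|}{2}\,\frac{|\sqrt{\gamma_x}-\sqrt{\gamma_y}|}{\sqrt{\gamma_x}+\sqrt{\gamma_y}} .
\end{equation}
This bound is sharp. If $V$ is quadratic with Hessian $M$, then $G=Y(M)$. Equality is approached when the axes of $M$ are at $45^\circ$ to those of the traps, one eigenvalue of $M$ equals $\sqrt{\gamma_x\gamma_y}$, and the other tends to infinity.

\medskip
b) The circulation in the plane of like coordinates, studied in \cite{DIVO}, is measured by $L_\alpha=\av{z_{1\alpha}\dot z_{2\alpha}-z_{2\alpha}\dot z_{1\alpha}}=2\av{q_\alpha\dot s_\alpha}$. From \eqref{qv},
\begin{equation}\label{L}
L_\alpha=\Delta T\,\big[1-2\gamma_\alpha\chi_{\alpha\alpha}(\gamma_\alpha)\big].
\end{equation}
Let $u_\alpha=\av{\partial^2U/\partial\rho_\alpha^2}$ be the mean curvature of the interaction, so that $k_{\alpha\alpha}=\gamma_\alpha+2u_\alpha>0$. Taking $\be=\be'=\be_\alpha$ in \eqref{CS}, we obtain
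\begin{equation}\label{Lb}
-1<\frac{T-\gamma_\alpha\Sigma_{\alpha\alpha}}{T+\gamma_\alpha\Sigma_{\alpha\alpha}}\le\frac{L_\alpha}{\Delta T}\le\frac{u_\alpha}{\gamma_\alpha+u_\alpha}<1 .
\end{equation}
For the model of \cite{DIVO} the two inner bounds coincide and give $L_x=L_y=u\Delta T/(\gamma+u)$. This is the result of that paper, up to the sign convention for the currents. The equality $L_x=L_y$, noted there as surprising, reflects the fact that a harmonic spring has the same susceptibility along and across the line joining the traps.

\medskip
c) The heat absorbed per unit time from the first thermostat is $J=\av{\nabla_1H\cdot\dot\bz_1}$ \cite{Sekimoto}. The contribution of the trap is a total derivative, and $\nabla_1U=(\nabla V-K\bq)/\sqrt2$. Equation \eqref{v} therefore gives $J=\frac12\sum_\alpha(\partial_\alpha V-\gamma_\alpha q_\alpha,\bar v_\alpha)$. Using \eqref{Aq} and \eqref{L}, we have
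\[
(\partial_\alpha V,\bar v_\alpha)=\eps T\big[k_{\alpha\alpha}-2\gamma_\alpha+2\gamma_\alpha^2\chi_{\alpha\alpha}(\gamma_\alpha)\big]=u_\alpha\Delta T-\tfrac12\gamma_\alpha L_\alpha,
\qquad (q_\alpha,\bar v_\alpha)=\tfrac12L_\alpha .
\]
Combining these with \eqref{Lb}, we arrive at
\begin{equation}\label{J}
J=\frac12\sum_\alpha\big(u_\alpha\Delta T-\gamma_\alpha L_\alpha\big),\qquad
\frac J{\Delta T}\ge\frac12\sum_\alpha\frac{u_\alpha^2}{\gamma_\alpha+u_\alpha}.
\end{equation}
The first term in $J$ has the form known for an untrapped pair \cite{Liu,Grosberg}. The correction due to the traps is fixed entirely by the circulation of the currents. The inequality is saturated by $U=\frac12\sum_\alpha u_\alpha\rho_\alpha^2$. Among all interactions with given mean curvatures, this harmonic one thus conducts the least heat and has the largest $L_\alpha/\Delta T$.

\section{Conclusion}\label{sec:concl}

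We have solved the two-temperature model of two trapped particles for an arbitrary interaction. The steady state is given by Eqs.~\eqref{rec} and \eqref{P}, and the series converges at all positive temperatures, at a rate that is uniform in the potential. At a fixed mean temperature, the mean spins, the angular momenta and the heat flux are exactly linear in the temperature difference.

The solution settles the range of validity of the synchronisation found in \cite{DIVO}. For central forces in circular traps, equal curls occur for the harmonic spring and for no other potential. The law which holds in general is Eq.~\eqref{v}. It implies opposite spins and opposite orbital angular momenta, and both can be made non-zero by using elliptical traps tilted with respect to the line joining their centres.

The method requires identical harmonic traps and equal mobilities, and we have assumed a smooth potential. The spins were calculated from the leading-order law \eqref{spin}. Unequal traps and a fully position-dependent hydrodynamic mobility are not covered by our solution.

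\appendix

\section{Curls for general traps and interactions}\label{app:gen}

Suppose first that the Hessian of $U$ is a constant multiple of $K$, so that the Hessian of $V$ is $\lambda K$ with $\lambda>0$. Put $\delta\bq=\bq-\av\bq$. The two pairs $\sqrt{\gamma_\alpha}\,(s_\alpha,\delta q_\alpha)$ are independent Gaussian vectors. They obey the same equations up to a rescaling of time, so they have the same law, with variances $T$ and $T/\lambda$. Inverting the covariance matrix shows that $\ln P$ is a linear combination of $H$, $\bs\cdot K\delta\bq$ and a constant. The first-order operator in \eqref{S} annihilates all three, and hence $S_1\equiv S_2$.

Conversely, fix $T$ and suppose that $S_1\equiv S_2$ for two non-zero values of $\eps$ with different $|\eps|$. Let $Q$ be a symmetric matrix, and let $h=\frac12\bs\cdot Q\bs-\frac12\av{\bs\cdot Q\bs}$, which is a combination of the $h_\bn$ with $|\bn|=2$. Integrating \eqref{S} against $h(\bs)\phi(\bq)$ gives
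\[
\av{h\,K\bs\times\nabla\phi+\phi\,\nabla V\times Q\bs}=0 .
\]
The components of $hK\bs-TQ\bs$ are combinations of the $h_\bn$ with $|\bn|=3$, so their contribution is proportional to $\eps^3$. The remainder is
\[
\av{T\,Q{\bf m}\times\nabla\phi+\phi\,\nabla V\times Q{\bf m}}=T\av{\phi\,\nabla\times(Q{\bf m})},
\]
which is proportional to $\eps$. The two contributions must therefore vanish separately, and $\nabla\times(Q{\bf m})=0$ for every $Q$. This means that $\partial_ym_x=\partial_xm_y=0$ and $\partial_xm_x=\partial_ym_y$, so that ${\bf m}=\mu\bq+{\rm const}$ with a constant $\mu$. Equation \eqref{m} then gives
\[
(2\eps-\mu)\nabla V=\mu K\bq+{\rm const}.
\]
The case $\mu=2\eps$ is impossible, so the Hessian of $U$ is a constant multiple of $K$. For all other interactions, the curls can coincide for at most one non-zero value of $|\eps|$ at each $T$.

\section{Weak-noise limit}\label{app:weak}

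Let $V$ have a unique global minimum, with a positive definite Hessian $M$, and let $T\to0$. By Laplace's method, $k\to M$ and $T\Sigma^{-1}\to M$. The two bounds in \eqref{sand} then have the same limit, so that $\chi(\omega)\to(\omega+M)^{-1}$. Equation \eqref{ell} gives
\begin{equation}\label{low}
\lim_{T\to0}\frac{\ell_1}{\Delta T}=-\frac{(\gamma_x-\gamma_y)\,M_{xy}\,(\det M-\gamma_x\gamma_y)}{\det(M+\gamma_x)\,\det(M+\gamma_y)} .
\end{equation}

Consider, for example, $U=u\rho^2/2+u_4\rho^4/4$ with $u\ge0$ and $u_4>0$. The potential $V$ is strictly convex, and the separation $\brho^*$ at its minimum satisfies
\[
\rho_\alpha^*=-\frac{2\gamma_\alpha r_\alpha}{\gamma_\alpha+2u+2u_4|\brho^*|^2}.
\]
For $\br\ne0$ we have $M>K$, so that $\det M>\gamma_x\gamma_y$. Furthermore, $M_{xy}=4u_4\rho_x^*\rho_y^*$ has the sign of $r_xr_y$. Whenever $\Delta T(\gamma_x-\gamma_y)r_xr_y\ne0$ and $T$ is sufficiently low, the two particles therefore counter-rotate, and the sign of $\ell_1$ is opposite to that of this product.

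\end{document}
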